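\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}

\title[Rigidity of extremal K\"ahler--Ricci solitons]{An elementary proof of the rigidity of \\ extremal K\"ahler--Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We give a short proof of Nitta's theorem that a K\"ahler--Ricci soliton on a Fano manifold can be extremal only if it is K\"ahler--Einstein.
The proof rests on one pointwise identity and on the vanishing of the differential of a real function at its maximum and minimum.
No group action or convexity theorem is needed.
\end{abstract}
\maketitle

\section{Introduction}
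The K\"ahler--Einstein condition can be relaxed in several ways, and it is natural to ask how far the resulting classes of canonical metrics overlap.
Consider a Fano manifold $X$ of dimension $n$ and a K\"ahler metric $g$ whose K\"ahler form $\omega_{g}$ lies in $c_{1}(X)$.
We call $g$ \emph{K\"ahler--Einstein} if $\Ric(\omega_{g})=\omega_{g}$.
Following Calabi \cite{Ca82}, we call $g$ \emph{extremal} if the complex gradient $\grad^{\mathbf{C}}s$ of its scalar curvature $s$ is holomorphic.
We call $g$ a \emph{K\"ahler--Ricci soliton} (see Koiso \cite{Koi90}) if
\begin{equation}\label{eq:soliton}
\Ric(\omega_{g})-\omega_{g}=L_{V}\omega_{g}
\end{equation}
for some holomorphic vector field $V$ of type $(1,0)$.
In the equivalent formulation by the Ricci potential, $V$ is the complex gradient of that potential.

A K\"ahler--Einstein metric belongs to both of the latter classes.
Calamai and Petrecca asked whether the two classes have anything else in common.

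\begin{problem}[\cite{CP16, CP17}]
Must a compact K\"ahler--Ricci soliton be Einstein if it is extremal?
\end{problem}

They showed that the answer is yes when the holomorphic sectional curvature is positive \cite{CP16}, and when the manifold is toric \cite{CP17}.
For other special cases, including Lian's theorem on homogeneous toric bundles, see the introduction of \cite{N26}.
The general case was settled by Nitta.

\begin{theorem}[Nitta \cite{N26}]\label{main_thm}
Let $g$ be a K\"ahler--Ricci soliton on a Fano manifold $X$.
If $g$ is extremal, then $\Ric(\omega_{g})=\omega_{g}$.
\end{theorem}

Nitta's proof, which extends the toric argument of \cite{CP17}, constructs a Hamiltonian torus action from two commuting Killing fields.
It expresses $|V|^{2}$ as an affine function of the moment map and then applies the convexity theorem of Atiyah \cite{At82} and Guillemin--Sternberg \cite{GS82}.

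The purpose of this note is to prove Theorem~\ref{main_thm} by calculus alone.
Put $W=\nabla_{V}V$.
For an extremal soliton, the function $u=\langle W,V\rangle$ is real and satisfies
\[
\overline{V}u=|W|^{2}.
\]
It therefore vanishes at each of its critical points, and compactness forces $u\equiv 0$.
The theorem follows in a few lines.
Killing fields, the torus, the moment map and the convexity theorem all drop out of the argument, as do the Ricci potential, the weighted Laplacian and the Kodaira vanishing theorem.

Two ingredients come from Calamai and Petrecca.
They observed that a soliton is extremal exactly when $\nabla_{V}V$ is holomorphic \cite[Lemma 2.3]{CP16}.
They also treated the case where $V$ is proportional to $\grad^{\mathbf{C}}s$ by looking at a maximum of $|V|^{2}$, noting along the way that $\nabla_{V}V=0$ implies $V=0$ \cite[Proposition 2.4]{CP16}.
We reprove what we need of these facts.
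The step added here is the identity for $u$ and its use at the extrema of $u$.

Section~2 sets up the notation, and Section~3 contains the proof.
In Section~4 we note that the same proof gives the Sasakian version of the theorem.

\section{Notation and conventions}
We work in local holomorphic coordinates, sum over repeated indices, and write $\nabla$ for the Levi-Civita connection.

\begin{itemize}
\item The forms $\omega_{g}$ and $\Ric(\omega_{g})$ have coefficients $g_{i\bar{j}}$ and $R_{i\bar{j}}=-\partial_{i}\partial_{\bar{j}}\log\det g$ with respect to $\frac{\sqrt{-1}}{2\pi}dz^{i}\wedge d\bar{z}^{j}$.
The scalar curvature is $s=g^{i\bar{j}}R_{i\bar{j}}$.
\item For a $(1,0)$-vector field $A$ we put $A_{\bar{j}}=g_{i\bar{j}}A^{i}$.
The complex gradient of a function $f$ is the $(1,0)$-vector field with $(\grad^{\mathbf{C}}f)_{\bar{j}}=\partial_{\bar{j}}f$.
\item The Hermitian product of $(1,0)$-vector fields is $\langle A,B\rangle=g_{i\bar{j}}A^{i}\overline{B^{j}}$.
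If $A$ is holomorphic, then $\nabla_{\bar{j}}A=0$, and so
\begin{equation}\label{eq:leibniz}
\partial_{\bar{j}}\langle A,B\rangle=\langle A,\nabla_{j}B\rangle.
\end{equation}
\item Since $L_{V}\omega_{g}=d(i_{V}\omega_{g})$, equation \eqref{eq:soliton} reads
\begin{equation}\label{eq:local}
\nabla_{i}V_{\bar{j}}=R_{i\bar{j}}-g_{i\bar{j}}.
\end{equation}
In particular, the matrix $(\nabla_{i}V_{\bar{j}})$ is Hermitian.
\end{itemize}

\section{Proof of Theorem~\ref{main_thm}}
We begin with two standard formulas for the vector field $\nabla_{V}V$.
Together they are the differentiated form of the usual conservation law for Ricci solitons.

\begin{lemma}\label{lem:W}
If $g$ and $V$ satisfy \eqref{eq:soliton}, then $W=\nabla_{V}V$ is given by
\begin{equation}\label{eq:W}
W=-V-\grad^{\mathbf{C}}s\qquad\text{and}\qquad W=\grad^{\mathbf{C}}|V|^{2}.
\end{equation}
\end{lemma}

\begin{proof}
The trace of \eqref{eq:local} is $s-n=\nabla_{i}V^{i}=\partial_{i}V^{i}+V^{i}\partial_{i}\log\det g$.
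As the $V^{i}$ are holomorphic, applying $\partial_{\bar{j}}$ gives $\partial_{\bar{j}}s=-R_{i\bar{j}}V^{i}$.
Hence
\[
W_{\bar{j}}=V^{i}\nabla_{i}V_{\bar{j}}=R_{i\bar{j}}V^{i}-V_{\bar{j}}=-\partial_{\bar{j}}s-V_{\bar{j}}.
\]
For the second formula, \eqref{eq:leibniz} and the Hermitian symmetry of $(\nabla_{i}V_{\bar{j}})$ give
\[
\partial_{\bar{j}}|V|^{2}=V^{i}\,\overline{\nabla_{j}V_{\bar{i}}}=V^{i}\nabla_{i}V_{\bar{j}}=W_{\bar{j}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Since $g$ is extremal, the first formula in \eqref{eq:W} shows that $W$ is holomorphic.
The function
\[
u=\langle W,V\rangle=(R_{i\bar{j}}-g_{i\bar{j}})V^{i}\overline{V^{j}}
\]
is real-valued, and \eqref{eq:leibniz} gives
\begin{equation}\label{eq:key}
\overline{V}u=\langle W,\nabla_{V}V\rangle=|W|^{2}.
\end{equation}
At a point where $u$ attains its maximum or its minimum, we have $du=0$.
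There $W=0$ by \eqref{eq:key}, and so $u=\langle W,V\rangle=0$.
Thus $\max_{X}u=\min_{X}u=0$, that is, $u\equiv 0$.
Using \eqref{eq:key} again, we get $W\equiv 0$.

Now \eqref{eq:W} says that $|V|^{2}$ is constant and that $V=-\grad^{\mathbf{C}}s$.
The latter vanishes at a maximum point of $s$.
Therefore $V\equiv 0$, and \eqref{eq:soliton} becomes $\Ric(\omega_{g})=\omega_{g}$.
\end{proof}

\section{Concluding remarks}
Compactness entered the proof only through the existence of extrema of $u$ and $s$.
It cannot be omitted: the product of $\mathbf{CP}^{1}$ with the Gaussian soliton on $\mathbf{C}$ has constant scalar curvature and is not Einstein.

Since all the computations are local, they also apply to transverse K\"ahler structures.
This gives the following theorem, which Nitta obtained from Ishida's transverse convexity theorem \cite{I17}.
We use the definitions of Sasaki-extremal metrics in \cite{BGS08} and of Sasaki--Ricci solitons in \cite{FOW09}.

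\begin{theorem}[Nitta {\cite[Section 4]{N26}}]
If a Sasaki--Ricci soliton on a compact manifold $S$ is Sasaki-extremal, then it is Sasaki--Einstein.
\end{theorem}

\begin{proof}
We may assume that $S$ is connected, of dimension $2n+1$.
On each local leaf space of the Reeb foliation, the transverse K\"ahler metric $g^{T}$ has scalar curvature with holomorphic gradient and satisfies
\[
\Ric(\omega^{T})-(2n+2)\omega^{T}=L_{V}\omega^{T},
\]
where $V$ is the holomorphic vector field induced by the soliton field.
Replacing $g^{T}$ by $(2n+2)g^{T}$ and $V$ by $V/(2n+2)$ turns this equation into \eqref{eq:soliton}.
Hence \eqref{eq:W} and \eqref{eq:key} hold on each local leaf space.

The functions $u$, $s$ and $|V|^{2}$ patch together to basic functions on $S$.
They attain their extrema, and these are critical points on the local leaf spaces.
The proof of Theorem~\ref{main_thm} therefore applies unchanged and gives $V=0$.
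In the original scaling this means $\Ric(\omega^{T})=(2n+2)\omega^{T}$, which is the Sasaki--Einstein condition.
\end{proof}

\end{document}
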